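\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Confinement and splitting of eigenvalues]{Confinement and splitting of eigenvalues for the Dirac operator with a multi-lobe potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical Dirac (or Zakharov-Shabat) operator on the line with a real potential. If the potential is positive, locally absolutely continuous, and decays monotonically near infinity, then for small $h$ every eigenvalue is purely imaginary and simple, whatever the number of lobes. This proves a hypothesis of Hatzizisis and Kamvissis. Conversely, a continuous, integrable, decaying potential that changes sign has eigenvalues off the imaginary axis for arbitrarily small $h$. We show that such eigenvalues are absent at every level reached by lobes of one sign only, critical levels included, and at the other nonzero levels we bound their real parts by a tunneling exponential. We also extend the splitting formula of Hirota and Wittsten from analytic to $C^3$ potentials.
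\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a bounded real-valued function on $\R$ and let $h>0$ be small. This paper concerns the eigenvalue problem
\begin{equation}\label{evp}
P(h)u=\lambda u,\qquad P(h)=\begin{pmatrix}-hD_x&iV(x)\\ iV(x)&hD_x\end{pmatrix},\quad D_x=-i\partial_x,
\end{equation}
where the Dirac (or Zakharov-Shabat) operator $P(h)$ has domain $H^1(\R;\C^2)$. When the focusing nonlinear Schr\"odinger equation with initial datum $V$ is solved by inverse scattering \cite{ZS}, each eigenvalue in the upper half plane produces a soliton with velocity proportional to $\re\lambda$. One therefore wants to know when the eigenvalues are purely imaginary. The closest earlier work is the following.
\begin{itemize}
\item[(a)] Klaus and Shaw \cite{KS1,KS2} proved that they are, for every $h$, if $V\ge0$ is integrable and first increases and then decreases. They also gave examples with two lobes where this fails. Biondini and Luo \cite{BL} treated nonzero backgrounds.
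\item[(b)] Hirota and Wittsten \cite{HW} studied eigenvalues near a point $i\mu_0$, $\mu_0>0$, for small $h$. They assume that $V$ is analytic and that $V^2-\mu_0^2$ has exactly two or four real zeros, all simple. With two zeros the eigenvalues are purely imaginary. With four zeros and $V$ even or odd, they form exponentially close pairs, which lie on the axis in the even case and off it in the odd case. The authors ask what happens as $\mu_0$ approaches a local extreme value of $V$.
\item[(c)] Hatzizisis and Kamvissis \cite{HK} analyzed the semiclassical scattering data of smooth, positive, decaying potentials with finitely many extrema; see also the survey \cite{FHK}. They work under the hypothesis that all eigenvalues are purely imaginary for small $h$.
\end{itemize}
We prove the hypothesis in (c), together with a converse. We also answer the question in (b) and remove analyticity from the results quoted there.

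\subsection{Statement of results}

The eigenvalues are nonreal and symmetric about both axes, so we consider those with $\im\lambda>0$. An eigenvalue is called \emph{simple} if its algebraic multiplicity is one. We say that $V$ has the \emph{confinement property} if, for all sufficiently small $h$, every eigenvalue of $P(h)$ is purely imaginary.

\begin{dfn}\label{def:multi}
A bounded function $V\ge0$ is a \emph{positive multi-lobe potential} if there are $x_l<x_r$ such that $V$ is nondecreasing on $(-\infty,x_l]$, nonincreasing on $[x_r,\infty)$, and positive and absolutely continuous on $[x_l,x_r]$.
\end{dfn}

Section \ref{s:positive} contains the proof of our main result.

\begin{thm}\label{t:main}
Let $V$ be a positive multi-lobe potential. Then there is an $h_0>0$ such that all eigenvalues of $P(h)$ are purely imaginary and simple for $0<h\le h_0$. If also $V\in L^1$, the number of eigenvalues in the upper half plane equals the number of integers $k\ge0$ with $(k+\frac12)\pi h<\int V\,dx$.
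\end{thm}

Every positive $C^1$ function which has finitely many local extrema and tends to zero at infinity satisfies Definition \ref{def:multi}, so the hypothesis of \cite{HK} holds. A single $h_0$ serves for all eigenvalues, including those near critical levels and those near the real axis. For example, $V(x)=\sech(x-x_0)+\sech(x+x_0)$ has exactly $\lceil 2/h-1/2\rceil$ eigenvalues in the upper half plane when $h$ is small, all purely imaginary.

In Section \ref{s:failure} we prove a converse under the assumption
\begin{equation}\label{decay}
V\in C(\R)\cap L^1(\R),\qquad V(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}

\begin{thm}\label{t:converse}
If $V$ satisfies \eqref{decay} and takes both signs, then $V$ does not have the confinement property.
\end{thm}

Since $V$ and $-V$ give the same eigenvalues, the two theorems yield a characterization.

\begin{cor}
Suppose that $V\in C^1\cap L^1$ is monotone near $+\infty$ and near $-\infty$, and that $V$ and $V'$ have no common zero. Then $V$ has the confinement property if and only if $V$ has no zeros.
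\end{cor}

One might hope that every nonnegative potential has the confinement property. This is false: neither positivity, nor regularity, nor monotonicity of the tails can be dropped from Definition \ref{def:multi}.

\begin{prop}\label{p:examples}
The confinement property fails for
\begin{itemize}
\item[(1)] $V(x)=x^2\max(1-x^2,0)$;
\item[(2)] the function equal to $1$ on $[0,1]\cup[4,5]$, to $\frac13$ on $(1,4)$, and to $0$ elsewhere;
\item[(3)] some strictly positive Schwartz function.
\end{itemize}
\end{prop}

Away from the real axis much less is needed. In Section \ref{s:level} we fix $\mu_0>0$ and assume only that
\begin{equation}\label{level}
V\in C(\R),\qquad \limsup_{|x|\to\infty}|V(x)|<\mu_0.
\end{equation}
Write $t_\pm=\max(\pm t,0)$. The Agmon distance between lobes of opposite sign is
$$
S(s)=\inf\Big\{\Big|\int_x^y(s^2-V^2)_+^{1/2}\,dt\Big|: V(x)\ge s,\ V(y)\le-s\Big\}.
$$

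\begin{thm}\label{t:level}
Assume \eqref{level} and let $\eta>0$. There are $\ve,h_0>0$ such that the following holds for $0<h\le h_0$ and every eigenvalue with $\im\lambda\ge\mu_0-\ve$.
\begin{itemize}
\item[(1)] If $\inf V>-\mu_0$ or $\sup V<\mu_0$, then $\lambda$ is purely imaginary and simple.
\item[(2)] Otherwise, $\lvert\re\lambda\rvert\le e^{-(S(\mu_0)-\eta)/h}$.
\end{itemize}
\end{thm}

Part (1) contains the two confinement results of \cite{HW}. It needs no symmetry and no condition on the turning points. The exponent in (2) is attained by odd double lobes, see Theorem \ref{t:split}. The next result shows that the range of levels in (1) is sharp as well. Set
$$
I_\pm(s)=\int_{\{\pm V>s\}}(V^2-s^2)^{1/2}\,dx,\qquad \mathcal I=I_++I_-.
$$

\begin{thm}\label{t:sharp}
Assume \eqref{decay}, let $0<s_1<s_2\le\|V\|_\infty$, and suppose that $I_+/\mathcal I$ is not constant on $(s_1,s_2)$. Then there are arbitrarily small $h$ for which $P(h)$ has an eigenvalue $\lambda\notin i\R$ with $s_1<\im\lambda<s_2$. In particular, if $0<-\min V<\max V$, then
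$$
\limsup_{h\to0}\ \sup\{\im\lambda:\lambda\notin i\R\text{ is an eigenvalue of }P(h)\}=-\min V.
$$
\end{thm}

Section \ref{s:symmetric} deals with symmetric double lobes. Suppose that $V$ is even or odd and that $V^2-\mu_0^2$ has exactly four real zeros, all simple. For real $s$ near $\mu_0$ let $\alpha<\beta<0$ be the negative zeros of $V^2-s^2$, and put
$$
I(s)=\int_\alpha^\beta(V^2-s^2)^{1/2}\,dx,\qquad J(s)=2\int_\beta^0(s^2-V^2)^{1/2}\,dx.
$$
Define $s_k=s_k(h)$ by $I(s_k)=(k+\frac12)\pi h$. For analytic $V$, the following asymptotics are due to Hirota and Wittsten \cite{HW}.

\begin{thm}\label{t:split}
Suppose in addition that $V\in C^3(\R)$ satisfies \eqref{level}. There are $\ve,h_0,C>0$ with the following property. If $0<h\le h_0$ and $|s_k-\mu_0|\le2\ve$, exactly two eigenvalues $i\mu_k^\pm$ lie within distance $Ch^2$ of $is_k$, and every eigenvalue with $\lvert\im\lambda-\mu_0\rvert\le\ve$ is of this form. Uniformly in $k$,
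$$
\mu_k^+-\mu_k^-=\kappa\,\frac{h}{|I'(s_k)|}\,e^{-J(s_k)/h}\big(1+O(h)\big).
$$
If $V$ is even, then $\kappa=1$ and $\mu_k^\pm\in\R$. If $V$ is odd, then $\kappa=i$ and $\mu_k^-=\overline{\mu_k^+}$.
\end{thm}

We leave two cases open. We do not classify the nonnegative potentials that vanish between their lobes, and Theorem \ref{t:sharp} says nothing about intervals on which $I_+$ and $I_-$ are proportional.

The confinement proofs use no WKB solutions. Following Klaus and Shaw, we show that $\re\int u_1\bar u_2\,dx\ne0$; for the interpretation of this quantity as a Krein signature, see \cite{BJ,KoM}. Their argument handles the monotone tails. The new ingredient is the identity \eqref{key}, which carries the information across the remaining interval uniformly in $\lambda$. For the converse we follow the eigenvalues as the coupling constant $1/h$ grows. This is the point of view of Klaus and Mityagin \cite{KlM}, who studied collisions of eigenvalues and their emergence from the continuous spectrum. Our argument compares $\lvert\int V\rvert$ with $\int|V|$. These two quantities also govern the related counting problem of Elton, Levitin and Polterovich \cite{ELP}, in which $\lambda/h$ is fixed.

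\section{Quadratic identities and Jost solutions}

\subsection{The system}
Write $\lambda=i\mu$ and $\mu=\sigma+i\tau$ with $\sigma,\tau\in\R$. Then \eqref{evp} reads
\begin{equation}\label{sys}
hu_1'=\mu u_1-Vu_2,\qquad hu_2'=Vu_1-\mu u_2.
\end{equation}
Replacing $u$ by $(u_2,-u_1)$, $\bar u$ or $(u_1,-u_2)$ changes $\mu$ to $-\mu$, $\mu$ to $\bar\mu$, or $V$ to $-V$, respectively. For a solution $u$ define real functions $N,X,Y,Z$ by
$$
N=|u_1|^2+|u_2|^2,\qquad Z=|u_1|^2-|u_2|^2,\qquad X+iY=2u_1\bar u_2.
$$
Then $X^2+Y^2+Z^2=N^2$, and
\begin{equation}\label{quad}
\begin{aligned}
hN'&=2\sigma Z,&\qquad hZ'&=2\sigma N-2VX,\\
hY'&=2\tau X,& hX'&=2VZ-2\tau Y.
\end{aligned}
\end{equation}
A solution which is square integrable on a half line belongs to $H^1$ there, and so tends to zero. If $\sigma=0$, then $N$ is constant, so there are no real eigenvalues $\lambda$. From now on eigenvalues have $\sigma>0$. Integrating the equation for $Z$ shows that $\sigma\le\|V\|_\infty$.

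\subsection{The Wronskian and the signature}
Let $\mathcal W(u,v)=u_1v_2-u_2v_1$. If $u$ and $v$ solve \eqref{sys} with parameters $\mu$ and $\nu$, then
\begin{equation}\label{wr}
h\mathcal W(u,v)'=(\mu-\nu)(u_1v_2+u_2v_1).
\end{equation}
In particular, a solution in $L^2$ of a half line is unique up to a factor.

\begin{lem}[cf.~\cite{KS1,KS2}]\label{l:sig}
If an eigenfunction satisfies $\int X\,dx\ne0$, then its eigenvalue is purely imaginary and simple.
\end{lem}

\begin{proof}
Integrating the equation for $Y$ gives $\tau=0$, so we may take $u$ real. If $(P(h)-\lambda)v=u$ with $v\in H^1$, then $h\mathcal W(u,v)'=2iu_1u_2=iX$. This contradicts $\int X\,dx\neq0$.
\end{proof}

\begin{lem}\label{l:kato}
If $u$ is a nontrivial solution of \eqref{sys} and $\rho=N^{1/2}$, then
$$
h\rho'=\sigma Z/\rho,\qquad h^2\rho''\ge(\sigma^2-V^2)\rho.
$$
\end{lem}

\begin{proof}
The first formula follows from \eqref{quad}. Differentiating it and using $Z^2\le N^2-X^2$, we obtain
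\[
\frac{h^2\rho''}{\rho}=2\sigma^2-2\sigma V\frac XN-\sigma^2\frac{Z^2}{N^2}\ge\sigma^2-V^2+\Big(\sigma\frac XN-V\Big)^2.\qedhere
\]
\end{proof}

\subsection{Jost solutions}\label{ss:jost}
Suppose here that $V\in L^1$, and put
$$
A=\int V\,dx,\qquad g=1/h,\qquad \zeta=\mu/h.
$$
For $\re\zeta\ge0$, the Jost solution $\phi=e^{\zeta x}(m_1,m_2)$ is defined by the Volterra equations
$$
m_1(x)=1-g\int_{-\infty}^xVm_2\,dy,\qquad m_2(x)=g\int_{-\infty}^xe^{-2\zeta(x-y)}Vm_1\,dy.
$$
The solution $\psi$ with $e^{\zeta x}\psi\to(0,1)$ at $+\infty$ is defined in the same way. Set
$$
a(\zeta,g)=\mathcal W(\phi,\psi)=m_1(+\infty).
$$
We use the following standard consequences of the Volterra series. The function $a$ is continuous in $(\zeta,g,V)\in\{\re\zeta\ge0\}\times\C\times L^1$, entire in $g$, and holomorphic in $\re\zeta>0$. It is real for real arguments, and $a(0,g)=\cos(gA)$. As $\zeta\to\infty$ we have $(m_1,m_2)\to(1,0)$ uniformly in $x$ and locally uniformly in $g$; hence $a\to1$. For $g>0$, the zeros of $a$ in $\re\zeta>0$ correspond to the eigenvalues. Moreover $|a|\le1$ for $g>0$, because $e^{-2x\re\zeta}|\phi|^2$ is nonincreasing by \eqref{quad}.

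For $\zeta\ge0$ and $g>0$, the solutions $\phi,\psi$ are real. Let $\theta_-,\theta_+$ be their continuous polar angles, normalized by $\theta_-(-\infty)=0$ and $\theta_+(+\infty)=\pi/2$. Both solve
\begin{equation}\label{prufer}
\theta'=gV-\zeta\sin2\theta.
\end{equation}
The function $\Theta(\zeta,g)=\theta_-(0)-\theta_+(0)+\pi/2$ is continuous, and
\begin{equation}\label{Theta}
a=|\phi(0)||\psi(0)|\cos\Theta,\qquad \Theta(0,g)=gA,\qquad \Theta(+\infty,g)=0.
\end{equation}
Apply \eqref{wr} to $\phi$ on $\R_-$ and to $\psi$ on $\R_+$, and let $\nu\to\mu$. At a zero $\zeta>0$ of $a$, with eigenfunction $u$, this gives
\begin{equation}\label{dTheta}
\partial_\zeta\Theta=-\frac1{N(0)}\int X\,dx.
\end{equation}

\section{Eigenvalues for a positive multi-lobe potential}\label{s:positive}

In this section $V$ is as in Definition \ref{def:multi}, and $u$ is an eigenfunction with $\sigma>0$. We begin with the argument of Klaus and Shaw, keeping the boundary terms.

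\begin{lem}\label{l:tails}
We have
$$
V(x_l)\int_{-\infty}^{x_l}X\,dx\ge h|u_2(x_l)|^2,\qquad V(x_r)\int_{x_r}^\infty X\,dx\ge h|u_1(x_r)|^2.
$$
\end{lem}

\begin{proof}
Since $VX=h(|u_2|^2)'+2\sigma|u_2|^2$, the function $E(x)=\int_{-\infty}^xVX\,dy$ satisfies $E\ge h|u_2|^2\ge0$. For $\eta>0$ the function $(V+\eta)^{-1}$ is bounded and nonincreasing on $(-\infty,x_l]$. Integration by parts in the Stieltjes sense therefore gives
$$
\int_{-\infty}^{x_l}\frac{V}{V+\eta}\,X\,dx\ge\frac{E(x_l)}{V(x_l)+\eta}.
$$
If $V(x)=0$ at some $x<x_l$, then $E(x)=0$, so $u_2(x)=0$ and $X(x)=0$. Letting $\eta\to0$ now proves the first inequality. The second follows in the same way from $VX=-h(|u_1|^2)'+2\sigma|u_1|^2$.
\end{proof}

On $[x_l,x_r]$ we introduce the absolutely continuous functions
$$
K(x)=\frac1h\int_{-\infty}^xX\,dy,\qquad G=Z+2VK,\qquad\omega=(V^2+\tau^2)^{1/2}.
$$

\begin{lem}
Almost everywhere on $[x_l,x_r]$,
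\begin{equation}\label{key}
\Big(\frac G\omega\Big)'=\frac{2\sigma}{h}\,\frac N\omega-\frac h2\,\frac{V'}{\omega^3}X'.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{quad} we have $Y=2\tau K$ and $G'=2\sigma N/h+2V'K$. Hence
$$
\Big(\frac G\omega\Big)'=\frac{2\sigma N}{h\omega}+\frac{V'}{\omega^3}(2K\omega^2-VG),
$$
and $2K\omega^2-VG=\tau Y-VZ=-hX'/2$.
\end{proof}

\begin{prop}\label{p:positive}
There is an $h_1>0$, depending only on $V$, such that $\int X\,dx>0$ when $0<h<h_1$.
\end{prop}

\begin{proof}
Suppose that $\int X\,dx\le0$. Then $hK(x_r)\le-\int_{x_r}^\infty X\,dx$, and Lemma \ref{l:tails} gives
$$
G(x_l)\ge N(x_l),\qquad G(x_r)\le-N(x_r).
$$
Integrating \eqref{key}, we find that
\begin{equation}\label{ineq}
\frac{N(x_l)}{\omega(x_l)}+\frac{N(x_r)}{\omega(x_r)}+\frac{2\sigma}h\int_{x_l}^{x_r}\frac N\omega\,dx\le\frac h2\int_{x_l}^{x_r}\frac{V'}{\omega^3}X'\,dx.
\end{equation}
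In the rest of the proof, extrema and norms are taken over $[x_l,x_r]$. Put
$$
m=\min V>0,\quad M=\max V,\quad\omega_0=(m^2+\tau^2)^{1/2},\quad B=\omega_0^{-1}\max N>0.
$$
Then $m\le\omega_0\le\omega\le(M/m)\omega_0$. Since $|N'|\le2\sigma N/h$,
$$
2\max N\le N(x_l)+N(x_r)+\frac{2\sigma}h\int_{x_l}^{x_r}N\,dx.
$$
The left side of \eqref{ineq} is therefore at least $2mB/M$.

Fix $p\in C_c^1((x_l,x_r))$ with $\|V'-p\|_1\le m^2/M$, and write $V'=(V'-p)+p$ on the right side of \eqref{ineq}. By \eqref{quad} we have $h|X'|\le2\omega N$, so the contribution of $V'-p$ is at most
$$
\omega_0^{-2}\|V'-p\|_1\max N\le mB/M.
$$
After an integration by parts, the contribution of $p$ is at most
$$
\frac h2\|(p\omega^{-3})'\|_1\max N\le C_1hB,\qquad C_1=\frac{\|p'\|_1}{2m^2}+\frac{3\|pV'\|_1}{2m^3}.
$$
Thus $m/M\le C_1h$. As $C_1$ depends only on $V$, this is impossible for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
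Take $h_0<h_1$. The first assertion follows from Proposition \ref{p:positive} and Lemma \ref{l:sig}.

Let $V\in L^1$, $g>1/h_1$ and $c\in\pi(\Z+\frac12)$. By \eqref{dTheta}, the function $\Theta(\cdot,g)$ has negative derivative at every $\zeta>0$ where it equals $c$. So it takes the value $c$ at most once on $(0,\infty)$, and by \eqref{Theta} it does take it if $0<c<gA$.

Conversely, suppose that $\Theta(\zeta,g)=c$ with $\zeta>0$. Then $\Theta<c$ on $(\zeta,\infty)$, so $c>0$. Also $\Theta(\zeta/2,g)>c$, and hence $\Theta(\zeta/2,g')>c$ for some $g'\in(1/h_1,g)$. Since $\Theta(\cdot,g')$ cannot cross $c$ upwards, $c\le g'A<gA$. The count now follows from \eqref{Theta}.
\end{proof}

\section{Eigenvalues above a fixed level}\label{s:level}

Here $V$ is continuous, and we fix $s,s'$ with $\limsup_{|x|\to\infty}|V(x)|<s<s'$.

\begin{lem}\label{l:interval}
There are $c,C,h_0>0$ with the following property. Let $\Omega$ be an open interval on which $\pm V\ge-s$ for one choice of sign, and let $u\in L^2(\Omega)$ solve \eqref{sys} with $\sigma\ge s'$ and $h\le h_0$. Then
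\begin{align}
\pm\int_\Omega X\,dx&\ge c\int_\Omega N\,dx-Ch\sum_{x\in\partial\Omega}N(x),\label{def}\\
|\tau|\int_\Omega N\,dx&\le Ch(1+|\tau|)\sum_{x\in\partial\Omega}N(x).\label{flux}
\end{align}
\end{lem}

\begin{proof}
Let $\delta=(s'-s)/3$. The continuous function $W_0=\max(|V|-s,\delta)$ equals $\delta$ near infinity, and $|W_0\mp V|\le s+\delta$ on $\Omega$. Mollifying it, we get $W\ge\delta$ with $W,W'$ bounded and $|W-W_0|\le\delta$. Then $|W\mp V|\le\sigma-\delta$ on $\Omega$, so \eqref{quad} gives
$$
\pm WX=\sigma N-\tfrac h2Z'\pm(W\mp V)X\ge\delta N-\tfrac h2Z'.
$$
Dividing by $W$ and integrating by parts, we obtain
$$
\pm\int_\Omega X\,dx\ge\int_\Omega\Big(\frac\delta W-\frac{h|W'|}{2W^2}\Big)N\,dx-\frac h{2\delta}\sum_{\partial\Omega}N,
$$
which proves \eqref{def}. The equation for $Y$ gives $2|\tau|\,\lvert\int_\Omega X\,dx\rvert\le h\sum_{\partial\Omega}N$, and \eqref{flux} follows.
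\end{proof}

\begin{proof}[Proof of Theorem \ref{t:level}]
Take $s<s'<\mu_0$ close to $\mu_0$, and put $\ve=\mu_0-s'$. In case (1) we can use \eqref{def} with $\Omega=\R$, and Lemma \ref{l:sig} applies.

For (2) we use Agmon's weighted estimate, as in \cite{HS}. Let $d$ be the distance to the compact set $\Sigma=\{|V|\ge s\}$ in the metric $(s^2-V^2)_+^{1/2}|dx|$. Put $\varphi=\min(d,S(s)/2)$ and $f=e^{\varphi/h}\rho$. Multiplying the inequality of Lemma \ref{l:kato} by $e^{2\varphi/h}\rho$ and integrating gives
$$
\int\big(h^2f'^2+(\sigma^2-V^2-\varphi'^2)f^2\big)\,dx\le0.
$$
Off $\Sigma$, the coefficient of $f^2$ is at least $s'^2-s^2$. On $\Sigma$ it is at least $-\|V\|_\infty^2$, and $f^2=N$ there. Hence $\int(h^2f'^2+f^2)\,dx\le C\int N\,dx$, and
\begin{equation}\label{agmon}
e^{2\varphi(x)/h}N(x)\le\|f\|_2\|f'\|_2\le Ch^{-1}\int N\,dy.
\end{equation}

By uniform continuity, only finitely many bounded components of $\R\setminus\Sigma$ have $V=s$ at one end and $V=-s$ at the other. Cut $\R$ at the midpoint, in the above metric, of each of them. Then $\varphi=S(s)/2>0$ at every cut point. On none of the resulting intervals does $V$ take both values $\pm s$, so \eqref{flux} holds on each. Summing and using \eqref{agmon}, we get
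$$
|\tau|\le C(1+|\tau|)e^{-S(s)/h}.
$$
Finally, $\liminf_{s\uparrow\mu_0}S(s)\ge S(\mu_0)$, as one sees by taking a convergent subsequence of minimizing pairs $(x,y)$. We may thus choose $s$ with $S(s)>S(\mu_0)-\eta$, and (2) follows.
\end{proof}

\section{Eigenvalues off the imaginary axis}\label{s:failure}

In this section $V\in L^1$ and we use the notation of \S\ref{ss:jost}. Zeros of $a$ are counted with multiplicity.

\subsection{Thresholds}
Let $n(g)$ be the number of zeros of $a(\cdot,g)$ in $\re\zeta>0$. We call $g$ a \emph{threshold} if $\cos(gA)=0$. At a threshold, and for compactly supported $V$, we put
$$
\Gamma(g)=\int\sin(2gF(x))\,dx,\qquad F(x)=\int_{-\infty}^xV\,dy;
$$
the integrand of $\Gamma$ then has compact support.

\begin{lem}\label{l:threshold}
Suppose that all eigenvalues are purely imaginary for $g>g_0$. Then, on $(g_0,\infty)$, the function $n$ is finite and locally constant away from the thresholds, and it jumps by $\pm1$ across each threshold. If $V$ has compact support and $A>0$, the jump is $-1$ whenever $\Gamma(g)<0$.
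\end{lem}

\begin{proof}
The zeros counted by $n(g)$ lie in $(0,g\|V\|_\infty]$. Near a value of $g$ with $a(0,g)\ne0$ they stay away from $0$, so $n$ is finite and constant there by Rouch\'e's theorem.

Let $g_*>g_0$ be a threshold. It is a simple zero of $a(0,\cdot)$. By Rouch\'e's theorem there are a small disc centered at $g_*$ and a $\delta>0$ such that $a(\zeta,\cdot)$ has exactly one zero $f(\zeta)$ in the disc whenever $|\zeta|\le\delta$ and $\re\zeta\ge0$. The function $f$ is continuous, holomorphic in the interior of this half disc, and real on $[0,\delta]$, with $f(0)=g_*$. It is not constant, because $a(\cdot,g_*)\not\equiv0$.

If $f'$ vanished at a point of $(0,\delta)$, then $f$ would take real values at nearby nonreal points, and these would give eigenvalues off the imaginary axis. Hence $f'\ne0$ on $(0,\delta)$. For real $g$ close to $g_*$, the function $a(\cdot,g)$ therefore has one simple zero in $(0,\delta]$ on one side of $g_*$ and none on the other. Since $a(\delta,g_*)\ne0$, the number of zeros in $(\delta,\infty)$ does not change. So $n$ jumps by $+1$ if $f$ increases and by $-1$ if $f$ decreases.

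If $V$ has compact support, then $\theta_-=0$ to the left of the support and $\theta_+=\pi/2$ to the right of it, for all $\zeta$. At $(\zeta,g)=(0,g_*)$ both angles equal $g_*F$ modulo $\pi$. Differentiating \eqref{prufer} gives $\partial_\zeta\Theta=-\Gamma(g_*)$ and $\partial_g\Theta=A$ at this point. Thus $f'(0)=\Gamma(g_*)/A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
Let $V$ have compact support and $A>0$, and put $g_k=(k+\frac12)\pi/A$. By \eqref{Theta} and the intermediate value theorem, $n(g)\ge gA/\pi-\frac12$. If $V$ had the confinement property and $\Gamma(g_k)<0$ for infinitely many $k$, Lemma \ref{l:threshold} would give $n(g)-gA/\pi\to-\infty$ as $g\to\infty$ off the thresholds. So confinement fails as soon as $\Gamma(g_k)<0$ infinitely often.

(1) Here $F(x)=A/2+x^3/3-x^5/5$ on $[-1,1]$. By stationary phase,
$$
(-1)^k\Gamma(g_k)=\int_{-1}^1\cos\big(2g_k(\tfrac13x^3-\tfrac15x^5)\big)\,dx=cg_k^{-1/3}+O(g_k^{-1/2}),
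$$
where $c=\int_\R\cos(2t^3/3)\,dt>0$. Thus $\Gamma(g_k)<0$ for large odd $k$.

(2) Here $A=3$, and $F$ increases by $1$ on each of the three intervals. For $k=3j+1$ we have $2g_k=(2j+1)\pi$, so $2g_k\Gamma(g_k)=2-6+2<0$.

(3) The nonnegative Schwartz functions form a complete metric space, in which the strictly positive ones are a dense $G_\delta$. Let $U_j$ be the set of $V$ in this space that have an eigenvalue off the imaginary axis for some $h<1/j$. It is open, because $a$ depends continuously on $V$. By Baire's theorem it suffices to prove that $U_j$ is dense.

Add a small Gaussian to a given function, cut off its tails, and place a small bump to the right of the support. This approximates it by functions $V_1+V_2$ with $0\le V_i\in C_c^\infty$, where the sets $\{V_i>0\}$ are intervals separated by a gap of length $\ell>0$. We can arrange that $\gamma=A^{-1}\int V_1\,dx$ is irrational. Using $F$ as a variable on each of the two intervals, we get from the Riemann-Lebesgue lemma that
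$$
\Gamma(g_k)=\ell\sin((2k+1)\pi\gamma)+o(1).
$$
This is negative infinitely often, so $V_1+V_2\in U_j$.
\end{proof}

\subsection{Two asymptotic formulas}
Put $a_h(\mu)=a(\mu/h,1/h)$.

\begin{lem}\label{l:weyl}
Assume \eqref{decay}. As $h\to0$ we have, locally uniformly in $s>0$,
\begin{gather}
\pi h\,\#\{\mu:a_h(\mu)=0,\ \re\mu>s\}\to\mathcal I(s),\label{weyl}\\
h\Theta(s/h,1/h)\to I_+(s)-I_-(s).\label{rot}
\end{gather}
\end{lem}

\begin{proof}
Fix a nonreal $\mu$ with $\re\mu>0$. The principal root $q=(\mu^2-V^2)^{1/2}$ satisfies $\re q\ge c>0$ on $\R$. With $r_0=V/(\mu+q)$, the quotient $r=\phi_2/\phi_1$ solves
$$
hr'=V-2\mu r+Vr^2=-2q(r-r_0)+V(r-r_0)^2,\qquad r(-\infty)=0.
$$
For small $\eta>0$ choose $\tilde r\in C_c^1(\R)$ with $|\tilde r-r_0|\le\eta^2$. At a point where $|r-\tilde r|=\eta$,
$$
\tfrac h2(|r-\tilde r|^2)'\le-2c\eta^2+C\eta^3+h\eta\|\tilde r'\|_\infty<0
$$
if $h$ is small. So $|r-\tilde r|<\eta$ on all of $\R$, and in particular $\phi_1$ does not vanish. Thus $r\to r_0$ uniformly as $h\to0$. Since $hm_1'=-Vrm_1$ and $Vr_0=\mu-q$,
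$$
h\log|a_h(\mu)|=-\re\int Vr\,dx\to L(\mu):=\re\int\big((\mu^2-V^2)^{1/2}-\mu\big)\,dx.
$$

The functions $h\log|a_h|$ are subharmonic and nonpositive in $\re\mu>0$. A sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$, see \cite[Theorem 4.1.9]{Ho}. Hence $h\log|a_h|\to L$ in $L^1_{\rm loc}$. Taking Laplacians, we see that $2\pi h$ times the counting measure of the zeros converges vaguely to $\Delta L$.

For $v\ge0$, the Laplacian of $\re(\mu^2-v^2)^{1/2}$ in the right half plane is the jump of its normal derivative, namely the measure $2s(v^2-s^2)^{-1/2}ds$ on $(0,v)$. By Fubini's theorem, $\Delta L$ is the atomless measure $-2\,d\mathcal I$ on the positive axis. The zeros with $\re\mu\ge s$ stay in a compact set as $h\to0$, by Theorem \ref{t:level} and the bound $\sigma\le\|V\|_\infty$. This proves \eqref{weyl}. The convergence is locally uniform because the functions are monotone and the limit is continuous.

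For \eqref{rot}, choose $R$ so that $|V|<s$ outside $(-R,R)$ for all $s$ under consideration. By \eqref{prufer}, $|\theta_-(-R)|\le\pi/4$ and $|\theta_+(R)-\pi/2|\le\pi/4$. If $v$ is constant, a solution of $h\theta'=v-s\sin2\theta$ changes over an interval of length $\ell$ by $h^{-1}\ell\sgn(v)(v^2-s^2)_+^{1/2}$, with an error of at most $\pi$. Now bound $V$ on $[-R,R]$ from above and below by uniformly close step functions, and apply the comparison principle for scalar equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Suppose that $V$ has the confinement property. Lemma \ref{l:threshold} gives $n(g)\le g|A|/\pi+O(1)$ as $g\to\infty$ off the thresholds. By \eqref{weyl}, $\mathcal I(s)\le|A|$ for all $s>0$. Letting $s\to0$, we get $\int|V|\,dx\le\lvert\int V\,dx\rvert$, so $V$ does not change sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Suppose that for small $h$ all zeros of $a_h$ with $s_1<\re\mu<s_2$ are real. Let $\sigma_j(h)$ be the $j$th largest real part of a zero of $a_h$, or $0$ if there are fewer than $j$ zeros. By Rouch\'e's theorem, $\sigma_j$ is continuous where it is positive.

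Let $s$ range over a compact subinterval of $(s_1,s_2)$, and put $h_j(s)=\mathcal I(s)/(\pi j)$. Since $\mathcal I$ is strictly decreasing on $(0,\|V\|_\infty)$, \eqref{weyl} shows that $\sigma_j(h_j(s))\to s$ uniformly as $j\to\infty$. For large $j$, the number $\sigma_j(h_j(s))$ is therefore itself a zero for every $s$. The corresponding value $\Theta_j$ of $\Theta$ is continuous in $s$ and lies in $\pi(\Z+\frac12)$, so it does not depend on $s$. But by \eqref{rot},
$$
\frac{\Theta_j}{\pi j}=\frac{h_j(s)\Theta_j}{\mathcal I(s)}\to\frac{I_+(s)-I_-(s)}{\mathcal I(s)}.
$$
Hence $I_+/\mathcal I$ is constant, a contradiction.

If $0<-\min V<\max V$, then $I_+/\mathcal I$ equals $1$ just above $-\min V$ and is less than $1$ below it. Together with Theorem \ref{t:level}(1), this gives the last assertion.
\end{proof}

\section{Symmetric potentials}\label{s:symmetric}

We now prove Theorem \ref{t:split}. As in the classical treatment of the double well \cite[\S50]{LL}, the splitting is read off from a Wronskian at the origin. We may assume that $V>0$ on $[\alpha,\beta]$, so that $\inf_{\R_-}V>-\mu_0$. Throughout, $|\sigma-\mu_0|\le3\ve$ with $\ve$ small, and we fix points $x_0<\alpha<x_1<x_2<\beta$.

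The solution $u(\cdot\,;\mu)\in L^2(\R_-)$ of \eqref{sys} exists and can be chosen holomorphic in $\mu$. Indeed, on a half line where $\sup|V|<\sigma$, variation of constants gives it as a convergent Neumann series in $L^2$. By Lemma \ref{l:kato} we have $h^2\rho''\ge c^2\rho$ on $(-\infty,x_0]$, and so
\begin{equation}\label{left}
Z(x_0)\ge0,\qquad\rho(x)\le\rho(x_0)e^{c(x-x_0)/h}\quad\text{for }x\le x_0.
\end{equation}
For $|w|\le1$, we call $\mu$ a \emph{$w$-point} if $u_1(0)=wu_2(0)$. In that case $Z(0)\le0$. The solution in $L^2(\R_+)$ is $(u_2(-x),u_1(-x))$ if $V$ is even, and $(u_2(-x),-u_1(-x))$ if $V$ is odd. Hence $i\mu$ is an eigenvalue exactly when $\mu$ is a $w$-point with $w=\pm\kappa$.

Suppose that $s$ is real and $\mu-s=O(h^2)$. As in \cite{HK}, we put $y=(V+\mu)^{-1/2}(u_1+u_2)$. On $[x_0,0]$, the system \eqref{sys} gives
\begin{gather}
y''=\big(h^{-2}(s^2-V^2)+r\big)y,\qquad r=\frac{\mu^2-s^2}{h^2}+\frac{3V'^2}{4(V+\mu)^2}-\frac{V''}{2(V+\mu)},\label{schr}\\
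u_1-u_2=(V+\mu)^{-1/2}\big(hy'+O(h)y\big).\label{uminus}
\end{gather}
Here $r=O(1)$, and $Z=\re(\bar y\,hy')+O(h)(|y|^2+|hy'|^2)$. Let $\varkappa=|s^2-V^2|^{1/2}$, and let $y_A,y_B$ be the solutions of \eqref{schr} on $[x_1,0]$ described in the appendix.

Consider any nontrivial solution with $Z(0)\le0$, and write $y=c_Ay_A+c_By_B$, $p=c_Ay_A(0)$ and $q=c_By_B(0)$. By \eqref{A2},
\begin{equation}\label{pq}
y(0)=p+q,\qquad hy'(0)=\varkappa(0)(q-p)+O(h)(|p|+|q|).
\end{equation}
So $Z(0)\le0$ forces $|q|\le2|p|$. We may thus normalize $c_A=1$, and then $c_B=O(e^{-J/h})$. In the same way, $Z(x_0)\ge0$ singles out the solution $y_A^l$ of Airy type attached to the turning point $\alpha$. Thus, for some $\delta>0$ and with errors that may be differentiated once,
\begin{equation}\label{rec}
\begin{aligned}
Z(0)\le0&\implies y=y_A+O(e^{-\delta/h})&&\text{on }[x_1,0],\\
Z(x_0)\ge0&\implies y=b\big(y_A^l+O(e^{-\delta/h})\big)&&\text{on }[x_0,x_2],
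\end{aligned}
\end{equation}
where $b$ is a constant.

\begin{lem}\label{l:points}
There is a $C>0$ such that, for small $h$ and all $|w|\le1$, every $w$-point lies within $Ch^2$ of some $s_k$, and every $s_k$ with $|s_k-\mu_0|\le2\ve$ lies within $Ch^2$ of a $w$-point.
\end{lem}

\begin{proof}
At a $w$-point $\rho'(0)\le0$, so Lemma \ref{l:kato} gives $\rho(x)\ge\rho(0)\cosh(cx/h)$ on a fixed interval to the left of $0$. By \eqref{flux} with $\Omega=\R_-$, it follows that $\tau$ is exponentially small. We may therefore take $s=\sigma$ above. Both lines of \eqref{rec} hold, and comparing them at $x_1$ by means of \eqref{A1} gives
\begin{equation}\label{match}
\cos(I(s)/h)=O(h),\qquad b=\sin(I(s)/h)+O(h).
\end{equation}
Since $I'(s)=-s\int_\alpha^\beta\varkappa^{-1}dx<0$, the first claim follows.

By the first claim, $u_1(0;\mu)-wu_2(0;\mu)$ has no zero on the circle $|\mu-s_k|=h^{3/2}$. Its number of zeros inside the circle is thus independent of $w$, and it suffices to find one for $w=0$. For real $\mu=s$, consider the real solution in $L^2(\R_-)$ and the solution equal to $(0,1)$ at the origin. Their vectors $(\varkappa^{1/2}y,\varkappa^{-1/2}hy')$ at $x_1$ span lines which depend continuously on $s$. By \eqref{rec} and \eqref{A1}, the angle between these lines is $I(s)/h-\pi/2+O(h)$ modulo $\pi$. So they coincide for some $s=s_k+O(h^2)$.
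\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
Fix $s=s_k$. Let $\mu$ be a $w$-point and $\tilde\mu$ a $\tilde w$-point, both within $Ch^2$ of $s$. Let $u,\tilde u$ be the corresponding solutions, normalized by $c_A=1$. The comparison leading to \eqref{match} applies with this $s$, so $b\tilde b=1+O(h)$. By \eqref{rec} and \eqref{A3}, the functions $y,\tilde y,hy',h\tilde y'$ are bounded in $L^2(x_0,0)$, and they are exponentially small at $x_0$ and $0$.

We have $2(u_1\tilde u_2+u_2\tilde u_1)=(u_1+u_2)(\tilde u_1+\tilde u_2)-(u_1-u_2)(\tilde u_1-\tilde u_2)$. Use \eqref{left} and \eqref{uminus}, and then integrate by parts with the help of \eqref{schr}. This gives
\begin{align*}
\int_{-\infty}^0(u_1\tilde u_2+u_2\tilde u_1)\,dx&=\frac12\int_{x_0}^0\Big((V+s)y\tilde y-\frac{h^2y'\tilde y'}{V+s}\Big)dx+O(h)\\
&=s\int_{x_0}^0y\tilde y\,dx+O(h)=\frac12|I'(s)|+O(h).
\end{align*}
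In the last step we used a partition of unity and applied \eqref{A3} at both turning points. By \eqref{wr},
\begin{equation}\label{herring}
(\mu-\tilde\mu)\big(\tfrac12|I'(s)|+O(h)\big)=h\mathcal W(u,\tilde u)(0).
\end{equation}

If $w=\tilde w$, the right side vanishes. So there is exactly one $w$-point near $s_k$, and we let $\mu_k^\pm$ be those with $w=\pm\kappa$. Complex conjugation maps $w$-points to $\bar w$-points. Hence $\mu_k^\pm$ are real in the even case and conjugate in the odd case.

Put $z=q/p$ and $\tilde z=\tilde q/\tilde p$, so that $|z|,|\tilde z|\le2$. By \eqref{uminus}, \eqref{pq} and \eqref{A2},
$$
\mathcal W(u,\tilde u)(0)=\varkappa(0)p\tilde p\,\big(z-\tilde z+O(h)\big)=\tfrac14e^{-J(s)/h}\big(z-\tilde z+O(h)\big).
$$
The condition $u_1(0)=wu_2(0)$ becomes
$$
(w+1)\varkappa(0)(z-1)=(w-1)(V(0)+s)(z+1)+O(h).
$$
This gives $z=w+O(h)$ if $w=\pm1$. It gives the same for every $w$ if $V$ is odd, because then $V(0)=0$ and $\varkappa(0)=s$. Taking $w=\kappa$ and $\tilde w=-\kappa$ in \eqref{herring} completes the proof.
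\end{proof}

\appendix
\section{Connection formulas at a turning point}

We state the form of Olver's theorem \cite[Ch.~11, Lemma 3.1 and Theorem 3.1]{Ol} used in Section \ref{s:symmetric}. On $[x_1,0]$, the function $(s^2-V^2)/(x-\beta)$ is positive and $C^2$, and $r$ is continuous, bounded and possibly complex, with bounds uniform in $s$ and $h$. Define $\xi$ by $\xi\xi'^2=s^2-V^2$, $\xi(\beta)=0$ and $\xi'>0$. Put $t=h^{-2/3}\xi$ and $\langle t\rangle=1+|t|$. Then $\xi'\in C^2$, and \eqref{schr} has solutions
$$
y_A=\sqrt\pi\,h^{-1/6}\xi'^{-1/2}(\Ai(t)+e_-),\qquad y_B=\sqrt\pi\,h^{-1/6}\xi'^{-1/2}(\Bi(t)+e_+),
$$
where
$$
|e_\pm|+\langle t\rangle^{-1/2}|de_\pm/dt|\le Ch\langle t\rangle^{-1/4}\exp\big(\pm\tfrac23t_+^{3/2}\big).
$$
The solution $y_A^l$ on $[x_0,x_2]$ is defined in the same way after reversing the direction of $x$.

The asymptotics of the Airy functions give, on $[x_1,x_2]$,
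\begin{equation}\label{A1}
\begin{aligned}
(\varkappa^{1/2}y_A,\varkappa^{-1/2}hy_A')&=(\cos\vartheta_\beta,\sin\vartheta_\beta)+O(h),\\
(\varkappa^{1/2}y_A^l,\varkappa^{-1/2}h(y_A^l)')&=(\cos\vartheta_\alpha,-\sin\vartheta_\alpha)+O(h).
\end{aligned}
\end{equation}
Here $\vartheta_\beta=h^{-1}\int_x^\beta\varkappa-\pi/4$ and $\vartheta_\alpha=h^{-1}\int_\alpha^x\varkappa-\pi/4$, so that $\vartheta_\alpha+\vartheta_\beta=I(s)/h-\pi/2$. At $x=0$ they give, up to factors $1+O(h)$,
\begin{equation}\label{A2}
\begin{aligned}
y_A&=\tfrac12\varkappa^{-1/2}e^{-J/2h},&\qquad hy_A'&=-\varkappa y_A,\\
y_B&=\varkappa^{-1/2}e^{J/2h},& hy_B'&=\varkappa y_B.
\end{aligned}
\end{equation}

\begin{lem}
Let $y_A,\tilde y_A$ correspond to two choices of $r$, and let $\chi$ be a fixed smooth function vanishing near $x_1$. Then
\begin{equation}\label{A3}
\|y_A\|_2+\|hy_A'\|_2=O(1),\qquad\int_{x_1}^0\chi y_A\tilde y_A\,dx=\frac12\int_{x_1}^\beta\frac\chi\varkappa\,dx+O(h).
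\end{equation}
\end{lem}

\begin{proof}
We have $h^{-1/3}\langle t\rangle^{-1/2}\le|\xi|^{-1/2}$, which is integrable. This gives the norm bounds. It also shows that the integral equals
$$
\pi h^{-1/3}\int H(\xi)\Ai(h^{-2/3}\xi)^2\,d\xi+O(h),\qquad H=\chi/\xi'^2\in C^2.
$$
By the Airy asymptotics, the function
$$
R(t)=\tfrac13\big(2t^2\Ai(t)^2-2t\Ai'(t)^2-\Ai(t)\Ai'(t)\big)-\tfrac2{3\pi}t_-^{3/2}
$$
is bounded on $\R$, and $R,R'$ decay exponentially as $t\to+\infty$. By Airy's equation,
$$
\Ai(t)^2=\tfrac1{2\pi}|t|^{-1/2}\mathbf 1_{t<0}+R''(t).
$$
The first term produces the main term in \eqref{A3}. After two integrations by parts, the second contributes $O(h^{-1/3}h^{4/3})=O(h)$.
\end{proof}

\end{document}
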